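\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,hmargin={2.7cm,2.7cm},vmargin={3.3cm,3.3cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Co}{Co}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\interior}{int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CalO}{\mathcal{O}}
\renewcommand{\emptyset}{\varnothing}

\title[The quasi-isometry criterion for wavelet coorbit spaces]
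{A direct proof of the quasi-isometry criterion \\ for wavelet coorbit spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
F\"uhr, van Velthoven and Voigtlaender proved that two connectivity-respecting
dilation groups define equivalent wavelet coorbit norms exactly when their frequency
supports agree and a transition map between the groups is a quasi-isometry.
We give a short, self-contained proof, in which each of the two properties is shown to be
equivalent to the relative compactness of one set of matrices.
The proof needs no covers, decomposition spaces or embedding theorems.
Its analytic part consists of Schur's test and the dilates of a single bump function.
\end{abstract}

\maketitle

\section{Introduction}

The coorbit method of Feichtinger and Gr\"ochenig \cite{FG} measures a function by the
size of its matrix coefficients under a group representation.
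For a closed subgroup $H\le\GL(d,\R)$, the relevant representation of $\R^d\rtimes H$ is
\[
  \pi(x,h)f(t)=|\det h|^{-1/2}f(h^{-1}(t-x)),\qquad f\in L^2(\R^d),
\]
and the coorbit norms of $f$ are the mixed Lebesgue norms of
$W_\psi f=\langle f,\pi(\cdot)\psi\rangle$, for a suitable wavelet $\psi$.
Scalar dilations lead to homogeneous Besov spaces, and other groups lead to anisotropic
Besov spaces or shearlet coorbit spaces.
Two groups are called \emph{coorbit equivalent} if they give equivalent norms for all
exponents. This paper concerns the problem of deciding when that happens.

\subsection{Previous work}

For irreducible $\pi$, F\"uhr and Koch \cite{FK} characterized coorbit equivalence by
the quasi-isometry property of a map between the two groups, under a condition on
stabilizers. F\"uhr, van Velthoven and Voigtlaender \cite[Theorem 4.4]{FVV} extended the
criterion to all connectivity-respecting groups, for which $\pi$ may be reducible.
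(Our references to \cite{FVV} follow the numbering of the arXiv version.)

Their proof, which is the only one we know of, has four stages.
The coorbit spaces are identified with decomposition spaces over covers induced by the
groups \cite[Theorem 5.5]{FV}.
Voigtlaender's embedding theory \cite[Section 6]{Voi} converts equality of these spaces
into weak equivalence of the covers.
Weak equivalence is expressed through chain metrics on the frequency support
\cite[Theorem 3.22]{FK}.
Finally, the chain metrics are compared with word metrics \cite[Section 3]{FVV}.

For cyclic groups there is a more concrete criterion.
Two expansive matrices $A,B$ define the same anisotropic Hardy spaces \cite{Bow},
or the same homogeneous Besov spaces \cite{CF}, exactly when
\begin{equation}\label{eq:bownik}
  \sup_{j\in\mathbb Z}\|A^{-j}B^{\lfloor\varepsilon j\rfloor}\|<\infty,
  \qquad \varepsilon=\ln|\det A|/\ln|\det B|.
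\end{equation}
See \cite{BV} for a recent survey.

\subsection{Aims and contributions}

We prove \cite[Theorem 4.4]{FVV} in full, using none of the four stages; see
Theorem~\ref{thm:main}.
They are replaced by one condition, an analogue of \eqref{eq:bownik} for general groups.
If $H_i$ has frequency support $\CalO_i=H_i^TC_i$, with $C_i$ compact, it asks that
\begin{equation}\label{eq:intro}
  \{g^{-1}h : g\in H_1,\ h\in H_2,\ g^{-T}C_1\cap h^{-T}C_2\ne\emptyset\}
\end{equation}
be relatively compact in $\GL(d,\R)$.
This condition characterizes coorbit equivalence for all integrably admissible groups,
with no connectivity assumption.
It also gives short proofs of two applications in \cite{FVV}, on subgroups and on
one-parameter groups.

We regard the frequency support as part of the data.
This is necessary: contrary to \cite[Theorem 2.7]{FVV}, a group can have more than one
(Example~\ref{ex:two}). The criterion holds for every choice.

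\subsection{Technical overview}

The main point is the necessity of the condition, for which we use only the exponents
$(p,q)=(1,2)$. For this pair the determinant weight disappears, and the norm associated
to $H$ is invariant under $\widehat f\mapsto\widehat f(h^T\cdot)$ for $h\in H$.
If the norms of $H_1$ and $H_2$ are equivalent, a bump function therefore keeps a bounded
norm when it is dilated first by $H_1$ and then by $H_2$.
On the other hand, Calder\'on's identity shows that the norm is large if $\widehat f=1$
on a long ellipsoid meeting $C_2$. This bounds the matrices in \eqref{eq:intro}.

The other steps adapt familiar arguments.
Sufficiency is the change-of-wavelet argument of coorbit theory \cite{FG}, with the two
wavelets belonging to different groups.
The comparison of word metrics is the chaining argument behind the \v{S}varc--Milnor
lemma; see \cite{CH}.
Testing norms on bump functions, and using connectedness to confine a set that meets few
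cells of a cover, both occur in \cite{Voi}; see also \cite[Lemma 2.8]{FK}.
The counting in Lemma~\ref{lem:confine} is related to \cite[Lemma 2.6]{FVV}.
No result of these papers is used in the proof of Theorem~\ref{thm:main}.

\subsection{Organization}

Section~\ref{sec:support} introduces the matrix condition.
Section~\ref{sec:qi} relates it to quasi-isometries.
Section~\ref{sec:coorbit} relates it to coorbit norms and completes the proof.
The two applications are in Section~\ref{sec:app}.

\subsection*{Notation}

We write $B_r$ for the closed Euclidean ball of radius $r$ about $0$, and $\|a\|$ for the
operator norm of a matrix.
The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided estimates up to
constants, between quantities that may be infinite.
For $A\subseteq\GL(d,\R)$ and $K,L\subseteq\R^d$, let
\[
  ((K,L))_A:=\{a\in A: a^TK\cap L\neq\emptyset\}.
\]

\section{Frequency supports and joint properness}\label{sec:support}

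\subsection{Integrably admissible dilation groups}

As in \cite{CFT,FV}, a closed subgroup $H\le\GL(d,\R)$ is \emph{integrably admissible}
with \emph{frequency support} $\CalO\subseteq\R^d$ if
\begin{enumerate}[label=(a\arabic*)]
\item $\CalO$ is open and its complement is a null set;
\item $\CalO=H^TC$ for some compact $C\subseteq\CalO$;
\item $((K,L))_H$ is compact for all compact $K,L\subseteq\CalO$.
\end{enumerate}
In \cite{FVV}, condition (a3) is phrased as compactness of
$[K]=\{(h,\xi):\xi,h^T\xi\in K\}$ for compact $K\subseteq\CalO$.
The two forms agree, because $((K,L))_H$ is a closed subset of the projection of
$[K\cup L]$, and $[K]$ is a closed subset of $((K,K))_H\times K$.

From now on, each group comes with a fixed choice of $\CalO$ and $C$.
The following example explains this convention and is not needed for the proof.

\begin{example}\label{ex:two}
Let $H=\{\diag(s,t,|st|^{1/2}):s,t\in\R\setminus\{0\}\}$ and
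\[
  \CalO=\{\xi:\xi_1\ne0,\ (\xi_2,\xi_3)\ne0\},\qquad
  \CalO'=\{\xi:\xi_2\ne0,\ (\xi_1,\xi_3)\ne0\}.
\]
The set $\CalO$ is invariant and satisfies (a1).
It satisfies (a2) with $C=\{1\}\times S^1$: given $\xi\in\CalO$, take $s=1/\xi_1$, and then
$t>0$ with $|(t\xi_2,|st|^{1/2}\xi_3)|=1$.
For (a3), suppose that $|\xi_1|$ and $|(\xi_2,\xi_3)|$ lie in $[M^{-1},M]$, and that the
same holds for $h^T\xi$. Then
\[
  M^{-2}\le|s|\le M^2,\qquad \min\{|t|,|st|^{1/2}\}\le M^2,\qquad
  \max\{|t|,|st|^{1/2}\}\ge M^{-2},
\]
so $M^{-6}\le|t|\le M^6$.
Thus $\CalO$ is a frequency support, and by symmetry so is $\CalO'$.
Their union is not one, since $\diag(1/n,n,1)$ maps $(1,1/n,1)$ to $(1/n,1,1)$.
Hence \cite[Lemma 2.4]{FVV} and the uniqueness theorem deduced from it fail for $H$.

The identity component of $H$ belongs to a family of diagonal groups considered in
\cite[Section 2.1]{FV}, although it is not listed there as integrably admissible.
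The two supports are modelled on the chambers for torus quotients in geometric invariant
theory \cite{Tha}.
\end{example}

\subsection{Joint properness}

Let $H_1,H_2$ be integrably admissible with frequency supports $\CalO_i=H_i^TC_i$.
For $g\in H_1$ and $h\in H_2$, the sets $g^{-T}K$ and $h^{-T}L$ meet exactly when
$g^{-1}h\in((K,L))_{H_1H_2}$. Put
\begin{align*}
  \Gamma&:=\{(g,h)\in H_1\times H_2: g^{-T}C_1\cap h^{-T}C_2\neq\emptyset\},\\
  \Lambda&:=\{g^{-1}h:(g,h)\in\Gamma\}=((C_1,C_2))_{H_1H_2}.
\end{align*}

\begin{definition}
The groups $H_1,H_2$ are \emph{jointly proper} if $\Lambda$ is relatively compact in
$\GL(d,\R)$, that is, if both $\Lambda$ and $\Lambda^{-1}$ are bounded in norm.
\end{definition}

Exchanging the groups replaces $\Lambda$ by $\Lambda^{-1}$.
To deduce joint properness from a symmetric hypothesis, it is therefore enough to bound
$\Lambda$ in norm. We will do so twice, by means of the implication
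\begin{equation}\label{eq:ball}
  a^T(\xi+B_r)\subseteq B_\rho\quad\Longrightarrow\quad\|a\|\le\rho/r,
\end{equation}
which follows from $2a^Tv=a^T(\xi+v)-a^T(\xi-v)$.

\begin{lemma}\label{lem:joint}
Let $H_1,H_2$ be jointly proper. Then:
\begin{enumerate}[label=(\roman*)]
\item $((K_1,K_2))_{H_1H_2}$ is relatively compact in $\GL(d,\R)$ for all compact
      $K_i\subseteq\CalO_i$;
\item $\CalO_1=\CalO_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $a\in H_1H_2$ and $a^T\xi=\eta$, with $\xi\in K_1$ and $\eta\in K_2$.
Choose $g\in H_1$ and $h\in H_2$ with $g^T\xi\in C_1$ and $h^T\eta\in C_2$.
Then $(g^{-1}ah)^T$ maps $g^T\xi$ to $h^T\eta$, so $g^{-1}ah\in\Lambda$.
Thus $a$ lies in $((K_1,C_1))_{H_1}\,\Lambda\,((K_2,C_2))_{H_2}^{-1}$,
which is relatively compact.

(ii) Let $K\subseteq\CalO_1$ be a closed ball of positive radius.
The closed set $A=((K,C_2))_{H_2}$ is compact by (i).
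Hence $A^{-T}C_2$ is a compact subset of $\CalO_2$.
It contains $K\cap\CalO_2$, which is dense in $K$ by (a1), and so it contains $K$.
This proves $\CalO_1\subseteq\CalO_2$, and equality follows by symmetry.
\end{proof}

By (i), joint properness does not depend on the choice of $C_1$ and $C_2$.

\section{Quasi-isometry between \texorpdfstring{$H_1\times C_1$ and $H_2\times C_2$}
{H1 x C1 and H2 x C2}}\label{sec:qi}

\subsection{Word metrics}\label{sec:word}

An integrably admissible group $H$ is \emph{connectivity-respecting}
\cite[Definition 3.3]{FVV} if $C$ can be chosen connected and the group
\[
  H_0=\{h\in H:h^T\CalO_0=\CalO_0\}
\]
is compactly generated, where $\CalO_0$ is the component of $\CalO$ containing $C$.
Fix such a set $C$, a bounded metric $d_C$ on $C$, and a nonempty, open, relatively
compact, symmetric generating set $W$ of $H_0$.
The left-invariant word metric on $H$ is given by $d_W(g,g)=0$ and
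\[
  d_W(g,h)=\inf\{m\in\N:g^{-1}h\in W^m\}\in\N\cup\{\infty\},\qquad g\ne h.
\]
The product $H\times C$ carries the metric $d_W+d_C$.

\begin{lemma}\label{lem:word}
With this notation, the following hold.
\begin{enumerate}[label=(\roman*)]
\item The components $g^{-T}\CalO_0$ and $h^{-T}\CalO_0$ coincide if $g^{-1}h\in H_0$,
      and are disjoint otherwise. Moreover, $d_W(g,h)<\infty$ exactly in the first case.
\item A subset of $H_0$ is $d_W$-bounded if and only if it is relatively compact in
      $\GL(d,\R)$.
\item For compact $K\subseteq\CalO_0$, the distance $d_W(g,h)$ is bounded over all
      $g,h\in H$ with $g^{-T}K\cap h^{-T}C\neq\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $H^T$ permutes the components of $\CalO$ and
$H_0=\bigcup_{m\ge1}W^m$.
In particular, $H_0=\{h\in H:h^T\xi\in\CalO_0\}$ for any $\xi\in\CalO_0$,
so $H_0$ is an open, hence closed, subgroup of $H$.
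Every compact subset of $H_0$ is covered by finitely many of the open sets $W^m$, and
each $W^m$ is relatively compact. This gives (ii).
In (iii), the element $g^{-1}h$ lies in $((K,C))_H$, which is a compact subset of $H_0$
by (a3) and (i). Now apply (ii).
\end{proof}

\subsection{The transition map}

A map $\Phi:(X,d_X)\to(Y,d_Y)$ is a \emph{quasi-isometry} if
\begin{enumerate}[label=(q\arabic*)]
\item $1+d_Y(\Phi(x),\Phi(x'))\asymp1+d_X(x,x')$ for $x,x'\in X$;
\item every point of $Y$ is within a fixed finite distance of $\Phi(X)$.
\end{enumerate}
For connectivity-respecting groups $H_1,H_2$, write $d_i=d_{W_i}$, and let
\[
  p^{(i)}:H_i\times C_i\to\CalO_i,\qquad(h,\xi)\mapsto h^{-T}\xi,
\]
be the full orbit maps. They are surjective.
Let $p^{(2)}_*$ be an arbitrary right inverse of $p^{(2)}$.

\begin{proposition}\label{prop:qi}
Let $H_1,H_2$ be connectivity-respecting with $\CalO_1=\CalO_2=:\CalO$.
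Then $\Phi=p^{(2)}_*\circ p^{(1)}$ is a quasi-isometry if and only if $H_1,H_2$ are
jointly proper.
\end{proposition}

\begin{proof}
We show that both properties are equivalent to
\begin{equation}\label{eq:corr}
  1+d_1(g,g')\asymp1+d_2(h,h')\qquad\text{for }(g,h),(g',h')\in\Gamma.
\end{equation}
Since the supports agree, every point of $\CalO$ lies in $g^{-T}C_1\cap h^{-T}C_2$ for
some $(g,h)\in\Gamma$, and every element of either group occurs in a pair from $\Gamma$.

\medskip\noindent
\textbf{Step 1.} \emph{$\Phi$ is a quasi-isometry if and only if \eqref{eq:corr} holds.}
If $\Phi(g,\xi)=(h,\eta)$, then $(g,h)\in\Gamma$.
As the metrics on $C_1,C_2$ are bounded, \eqref{eq:corr} implies (q1).
Next, whenever $p^{(1)}(g,\xi)=p^{(2)}(h,\eta)$, the points $\Phi(g,\xi)$ and $(h,\eta)$
lie in the same fibre of $p^{(2)}$.
By Lemma~\ref{lem:word}(iii), they are at uniformly bounded distance.
Every $(g,h)\in\Gamma$ arises in this way, so (q1) implies \eqref{eq:corr}.
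Every $(h,\eta)$ arises in this way, so (q2) always holds.

\medskip\noindent
\textbf{Step 2.} \emph{Joint properness implies \eqref{eq:corr}.}
Let $(g,h),(g',h')\in\Gamma$, and assume first that $d_1(g,g')\le1$. Then
\[
  h^{-1}h'=(g^{-1}h)^{-1}(g^{-1}g')(g'^{-1}h')
  \in\Lambda^{-1}(W_1\cup\{I\})\Lambda,
\]
a fixed relatively compact set.
By Lemma~\ref{lem:word}(i), the sets $g^{-T}C_1$ and $g'^{-T}C_1$ lie in one component of
$\CalO$. This component meets both $h^{-T}C_2$ and $h'^{-T}C_2$,
so $h^{-1}h'\in(H_2)_0$.
Lemma~\ref{lem:word}(ii) now gives $d_2(h,h')\le R$, for a constant $R$.

If $1<m=d_1(g,g')<\infty$, join $g$ to $g'$ by $m$ steps of length one, and complete each
intermediate element to a pair in $\Gamma$.
The triangle inequality gives $d_2(h,h')\le Rm$.
This proves one half of \eqref{eq:corr}, and the other is symmetric.

\medskip\noindent
\textbf{Step 3.} \emph{\eqref{eq:corr} implies joint properness.}
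Choose $r>0$ with $K:=C_1+B_r\subseteq(\CalO_1)_0$.
Given $(g,h)\in\Gamma$ and $\xi\in K$, choose $(g',h')\in\Gamma$ with
\[
  g^{-T}\xi\in g'^{-T}C_1\cap h'^{-T}C_2 .
\]
Then $d_1(g,g')\lesssim1$ by Lemma~\ref{lem:word}(iii), hence $d_2(h,h')\lesssim1$ by
\eqref{eq:corr}, and hence $\|h'^{-1}h\|\lesssim1$ by Lemma~\ref{lem:word}(ii).
Since $(g^{-1}h)^T\xi\in(h'^{-1}h)^TC_2$, the set $\Lambda^TK$ is bounded.
By \eqref{eq:ball}, $\Lambda$ is bounded in norm, and by symmetry so is $\Lambda^{-1}$.
\end{proof}

\section{Coorbit spaces associated to different dilation groups}\label{sec:coorbit}

In this section the groups are only assumed to be integrably admissible, unless stated
otherwise.

\subsection{Coorbit norms}

Let $\mu$ be a left Haar measure on $H$.
Fix a wavelet $\psi$ with $\widehat\psi\in C_c^\infty(\CalO)$ that is \emph{admissible},
meaning that it satisfies Calder\'on's identity
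\begin{equation}\label{eq:calderon}
  \int_H|\widehat\psi(h^T\xi)|^2\,d\mu(h)=1
\end{equation}
for almost every $\xi$.
By (a3) the integral is continuous on $\CalO$, so \eqref{eq:calderon} holds for
\emph{every} $\xi\in\CalO$.
Such wavelets exist \cite{CFT}: take $\phi\in C_c^\infty(\CalO)$ without zeros on $C$, and
divide it by the smooth, positive, $H^T$-invariant function
$(\int_H|\phi(h^T\xi)|^2\,d\mu(h))^{1/2}$.

For $f\in L^2(\R^d)$ and $p,q\in[1,\infty]$, the coorbit norm is
\[
  \|f\|_{\Co(L^{p,q}(\R^d\rtimes H))}
  =\bigg(\int_H\|W_\psi f(\cdot,h)\|_{L^p}^q\,\frac{d\mu(h)}{|\det h|}\bigg)^{1/q}
  \in[0,\infty],
\]
with an essential supremum for $q=\infty$.

\begin{definition}[{\cite[Definition 4.2]{FVV}}]
The groups $H_1,H_2$ are \emph{coorbit equivalent} if, for each $p,q\in[1,\infty]$,
\[
  \|f\|_{\Co(L^{p,q}(\R^d\rtimes H_1))}\asymp\|f\|_{\Co(L^{p,q}(\R^d\rtimes H_2))},
  \qquad f\in L^2(\R^d).
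\]
\end{definition}

For $a\in\GL(d,\R)$, put $D_af=|\det a|^{-1}f(a^{-1}\cdot)$.
These operators preserve the $L^1$-norm and satisfy
\[
  \widehat{D_af}=\widehat f(a^T\cdot),\qquad D_aD_b=D_{ab},\qquad
  D_a(f_1*f_2)=D_af_1*D_af_2 .
\]
With $\psi^*(t)=\overline{\psi(-t)}$, we have
$W_\psi f(\cdot,h)=|\det h|^{1/2}f*D_h\psi^*$. Therefore
\begin{equation}\label{eq:norm}
  \|f\|_{\Co(L^{p,q}(\R^d\rtimes H))}=\|wF\|_{L^q(H)},\qquad
  F(h):=\|f*D_h\psi^*\|_{L^p},\quad w(h):=|\det h|^{\frac12-\frac1q}.
\end{equation}

\subsection{Sufficiency of joint properness}

We use Schur's test \cite[Theorem 6.18]{Fol}: if a nonnegative kernel on a product of
$\sigma$-finite measure spaces has uniformly bounded integrals in each variable, then it
defines a bounded operator on $L^q$ for all $q\in[1,\infty]$.

\begin{proposition}\label{prop:suff}
Jointly proper groups are coorbit equivalent.
\end{proposition}

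\begin{proof}
Let $A$ be the closure of $((\supp\widehat{\psi_1},\supp\widehat{\psi_2}))_{H_1H_2}$ in
$\GL(d,\R)$. It is compact by Lemma~\ref{lem:joint}(i).
For $g\in H_1$ and $h\in H_2$, taking Fourier transforms shows that
$D_g\psi_1*D_h\psi_2^*=0$ unless $g^{-1}h\in A$.

Let $f\in L^2(\R^d)$.
The Fourier transform of $f*D_h\psi_2^*$ is integrable.
Inserting \eqref{eq:calderon} for $\psi_1$ into the inversion formula and applying
Fubini's theorem, we obtain, for all $x$,
\[
  (f*D_h\psi_2^*)(x)
  =\int_{H_1}\big((f*D_g\psi_1^*)*(D_g\psi_1*D_h\psi_2^*)\big)(x)\,d\mu_1(g).
\]
In the notation of \eqref{eq:norm}, the inequalities of Minkowski and Young give
\[
  F_2(h)\le\|\psi_1\|_{L^1}\|\psi_2\|_{L^1}
  \int_{H_1}\mathbf 1_A(g^{-1}h)F_1(g)\,d\mu_1(g).
\]
Since $w(h)=w(g)\,w(g^{-1}h)$ and $w$ is bounded on $A$, it follows that
\[
  w(h)F_2(h)\lesssim\int_{H_1}\mathbf 1_A(g^{-1}h)\,w(g)F_1(g)\,d\mu_1(g).
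\]
If $g^{-1}h$ and $g'^{-1}h$ both lie in $A$, then $g^{-1}g'\in AA^{-1}$.
If $g^{-1}h$ and $g^{-1}h'$ both lie in $A$, then $h^{-1}h'\in A^{-1}A$.
By left invariance, the integrals of the kernel $\mathbf 1_A(g^{-1}h)$ over $g$ and over
$h$ are thus at most $\mu_1(H_1\cap AA^{-1})$ and $\mu_2(H_2\cap A^{-1}A)$, respectively.
Both are finite, so Schur's test yields
$\|wF_2\|_{L^q(H_2)}\lesssim\|wF_1\|_{L^q(H_1)}$.
The reverse estimate is symmetric.
\end{proof}

Taking $H_1=H_2$ and $\CalO_1=\CalO_2$ recovers the independence of the norms from the
choice of $\psi$, up to equivalence.

\subsection{Necessity of joint properness}

Write $N$ for the coorbit norm with $(p,q)=(1,2)$. By \eqref{eq:norm},
\[
  N(f)^2=\int_H\|f*D_h\psi^*\|_{L^1}^2\,d\mu(h).
\]
Since $D_gf*D_h\psi^*=D_g(f*D_{g^{-1}h}\psi^*)$, left invariance of $\mu$ gives
\begin{equation}\label{eq:inv}
  N(D_gf)=N(f),\qquad g\in H.
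\end{equation}
Moreover, $N(f)<\infty$ if $\widehat f\in C_c^\infty(\CalO)$, because the integrand is
bounded and vanishes outside the compact set $((\supp\widehat f,\supp\widehat\psi))_H$.

\begin{lemma}\label{lem:confine}
For each $n\in\N$ there is a compact set $L_n\subseteq\CalO$ with the following property.
If $f$ is a Schwartz function with $N(f)^2<n$, and $\widehat f=1$ on a connected set
$E\subseteq\R^d$ that meets $C$, then $E\subseteq L_n$.
\end{lemma}

\begin{proof}
Let $S=\supp\widehat\psi$ and $L_1=C$.
Using (a3), choose compact sets $L_2,L_3,\ldots\subseteq\CalO$ such that
\[
  L_j\cup\big(((L_j,S))_H\big)^{-T}S\subseteq\interior L_{j+1},\qquad j\ge1.
\]
Suppose that $E\not\subseteq L_n$.
For $1\le j\le n$, the connected set $E$ meets both $L_j$ and its complement,
so it contains a point $\xi_j\in\partial L_j\subseteq\CalO$.

If $h^T\xi_j\in S$ and $j<k\le n$, then $h^{-T}S\subseteq\interior L_k$,
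and so $h^T\xi_k\notin S$.
Thus, for each $h\in H$, at most one of the numbers $\widehat\psi(h^T\xi_j)$ is nonzero.
The $L^1$-norm of a function dominates its Fourier transform, whence
\[
  \|f*D_h\psi^*\|_{L^1}^2
  \ge\max_{1\le j\le n}|\widehat f(\xi_j)\,\widehat\psi(h^T\xi_j)|^2
  =\sum_{j=1}^n|\widehat\psi(h^T\xi_j)|^2 .
\]
Integrating over $H$ and using \eqref{eq:calderon} gives $N(f)^2\ge n$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:nec}
Coorbit equivalent groups are jointly proper.
\end{proposition}

\begin{proof}
Let $N_i$ be the norm $N$ for $H_i$.
Choose $r>0$ with $C_1+B_r\subseteq\CalO_1$, and choose $f$ with
$\widehat f\in C_c^\infty(\CalO_1)$ and $\widehat f=1$ on $C_1+B_r$.
For $a=g^{-1}h$ with $(g,h)\in\Gamma$, we have $D_{a^{-1}}=D_{h^{-1}}D_g$.
Applying \eqref{eq:inv} to each group gives
\[
  N_2(D_{a^{-1}}f)=N_2(D_gf)\lesssim N_1(D_gf)=N_1(f)<\infty.
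\]
Hence there is $n\in\N$ with $N_2(D_{a^{-1}}f)^2<n$ for all $a\in\Lambda$.

Given $a\in\Lambda$, pick $\xi\in C_1$ with $a^T\xi\in C_2$.
The Fourier transform of $D_{a^{-1}}f$ equals $1$ on the ellipsoid $a^T(\xi+B_r)$,
which meets $C_2$.
By Lemma~\ref{lem:confine} for $H_2$, this ellipsoid lies in the fixed compact set $L_n$.
By \eqref{eq:ball}, $\Lambda$ is bounded in norm, and by symmetry so is $\Lambda^{-1}$.
\end{proof}

\subsection{Equivalence of dilation groups}

The equivalence of (i) and (ii) below is \cite[Theorem 4.4]{FVV}.

\begin{theorem}\label{thm:main}
Let $H_1,H_2\le\GL(d,\R)$ be connectivity-respecting with frequency supports
$\CalO_i=H_i^TC_i$. Equip $H_i\times C_i$ with metrics as in Section~\ref{sec:word},
and let $p^{(2)}_*$ be any right inverse of the full orbit map $p^{(2)}$.
The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $H_1$ and $H_2$ are coorbit equivalent;
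\item $\CalO_1=\CalO_2$, and $p^{(2)}_*\circ p^{(1)}:H_1\times C_1\to H_2\times C_2$
      is a quasi-isometry;
\item $H_1$ and $H_2$ are jointly proper.
\end{enumerate}
The equivalence of (i) and (iii) holds for all integrably admissible groups.
\end{theorem}

\begin{proof}
Propositions~\ref{prop:suff} and~\ref{prop:nec} show that (i) and (iii) are equivalent.
Lemma~\ref{lem:joint}(ii) and Proposition~\ref{prop:qi} show that (ii) and (iii) are
equivalent.
\end{proof}

\begin{remark}
The proof shows that equivalence of the norms for $(p,q)=(1,2)$ alone implies (i).
That any other pair in $[1,2]^2\setminus\{(2,2)\}$ would also do is a separate result
\cite[Theorem 4.3]{FVV}, which we neither use nor reprove.
The theorem also shows that the two supports in Example~\ref{ex:two} give inequivalent
coorbit norms for one and the same group.
\end{remark}

\section{Subgroups and one-parameter groups}\label{sec:app}

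If $H_1,H_2$ are jointly proper, then $\CalO_1=\CalO_2$, so every element of either group
occurs in a pair from $\Gamma$. Consequently,
\begin{equation}\label{eq:close}
  H_2\subseteq H_1\Lambda,\qquad H_1\subseteq H_2\Lambda^{-1}.
\end{equation}
The first application is \cite[Corollary 4.7]{FVV}, with the choice of support made
explicit and without connectivity assumptions.

\begin{corollary}
Let $H_2$ be integrably admissible and let $H_1\le H_2$ be closed.
Then $H_1$ has a frequency support with which it is coorbit equivalent to $H_2$ if and
only if $H_2/H_1$ is compact. This support is then $\CalO_2$.
\end{corollary}

\begin{proof}
If the groups are coorbit equivalent, then $\CalO_1=\CalO_2$, and \eqref{eq:close} gives
$H_2=\overline{\Lambda}^{\,-1}H_1$ with $\overline\Lambda\subseteq H_2$ compact.
Conversely, let $H_2=AH_1$ with $A\subseteq H_2$ compact.
Then $\CalO_2=H_1^T(A^TC_2)$ is a frequency support of $H_1$.
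Since $H_1H_2=H_2$, joint properness follows from (a3) for $H_2$.
\end{proof}

The second application is \cite[Theorem 5.2]{FVV}.
We use that $\exp(\R X)$ is integrably admissible exactly when the eigenvalues of $X$ have
real parts that are all positive or all negative, and that $\R^d\setminus\{0\}$ is then a
frequency support \cite[Proposition 6.3]{FV}.
It is the only one. Indeed, by (a3) any other support omits $0$, and two nested supports
of one group are jointly proper, hence equal by Lemma~\ref{lem:joint}(ii).

\begin{corollary}
Let $H_1=\exp(\R X)$ and $H_2$ be integrably admissible and coorbit equivalent.
If $H_2^T$ acts transitively on $\CalO_2$, that is, if $H_2$ is irreducibly admissible,
then $H_1$ is coorbit equivalent to $\R^+\cdot I$.
\end{corollary}

\begin{proof}
We have $\CalO_2=\CalO_1=\R^d\setminus\{0\}$, and the unit sphere $\Sigma$ can serve as the
set $C$ for all three groups.
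Since $\operatorname{trace}X\ne0$, the first inclusion in \eqref{eq:close} shows that
$Z=\{h\in H_2:|\det h|=1\}$ is compact.

Given $h\in H_2$ and $\xi,\eta\in\Sigma$, choose $b\in((\Sigma,\Sigma))_{H_2}$ with
$b^T\xi=\eta$. Then
\[
  h^T\eta=(h^{-1}bh)^Th^T\xi,\qquad
  h^{-1}bh\in Zb\subseteq Z\,((\Sigma,\Sigma))_{H_2}.
\]
The last set is compact, so $|h^T\eta|\lesssim|h^T\xi|$ uniformly.
In other words, $\kappa(a)=\|a\|\|a^{-1}\|$ is bounded on $H_2$.
By the second inclusion in \eqref{eq:close}, it is bounded on $\R^+\cdot H_1$.
If $a^T\Sigma$ meets $\Sigma$, then $\|a\|$ and $\|a^{-1}\|$ are both at least $1$, and
hence both at most $\kappa(a)$.
Thus $H_1$ and $\R^+\cdot I$ are jointly proper, and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
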